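\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\mathfrak{l}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title[Triangularity and maximality of RSK-standard modules]{Triangularity and maximality of RSK-standard modules for the general linear group over a non-archimedean local field}
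\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Lapid attached to every multisegment $\m$ a product $\Lambda(\m)$ of ladder representations which contains the irreducible representation $Z(\m)$. We prove their conjecture that the other irreducible subquotients of $\Lambda(\m)$ are smaller than $Z(\m)$ in the dominance order on pairs of tableaux.

In the saturated case we show that this property characterizes $\Lambda(\m)$: it is the largest essential extension of $Z(\m)$ by smaller representations. An example shows that saturation cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Zelevinsky's classification \cite{Ze} for the groups $\GL_n(F)$, $F$ a non-archimedean local field, an irreducible representation $Z(\m)$ is indexed by a multisegment $\m$ and is realized inside a standard module. Standard modules owe their usefulness to three properties. The socle is irreducible and occurs only once. All other irreducible subquotients are smaller than the socle in an explicit partial order. Finally, the standard module is the largest representation with these two properties (see \cite{Ka,BKM} for stronger statements in the language of quiver Hecke algebras).

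Gurevich and Lapid \cite{GL} found a second family, the \emph{RSK-standard modules} $\Lambda(\m)$. Their main theorem is that $Z(\m)$ embeds in $\Lambda(\m)$, and they conjectured that $\Lambda(\m)$ has the first two properties. The first was established by Gurevich \cite{G2}. In this paper we prove the second. We also decide the third: it holds for saturated multisegments and fails in general.

We recall the construction. As in \cite[\S5]{GL} we work with \emph{enhanced multisegments}, that is, finite multisets of pairs of integers $[a,b]$ with $a\le b+1$. The \emph{dummy} segments $[a,a-1]$ are ignored in forming $Z(\m)$. The \emph{content} of $\m$ consists of the multiset of its begin points $a$ and the multiset of its end points $b$. The Robinson--Schensted--Knuth correspondence arranges the former in a tableau $P_\m$ and the latter in a tableau $Q_\m$ of the same shape, with strictly decreasing rows and weakly decreasing columns. The $t$-th rows of the two tableaux list the begin and end points of a ladder $\la_t$, and if there are $K$ rows then
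\[
\Lambda(\m)=Z(\la_K)\times\dots\times Z(\la_1).
\]
For a tableau $T$ let $\sh_r(T)$ be the shape formed by the entries that are at least $r$, and let $\dom$ be the usual dominance order on partitions. Following \cite[\S6.2]{GL}, write $\n\le\m$ if $\n$ and $\m$ have the same content and
\[
\sh_r(P_\n)\dom\sh_r(P_\m),\qquad \sh_r(Q_\n)\dom\sh_r(Q_\m)\qquad\text{for all }r\in\Z.
\]

Our first result is the following.

\begin{theorem}\label{thm:A}
Let $\m$ be an enhanced multisegment. Then $Z(\m)$ is the socle of $\Lambda(\m)$, and every irreducible subquotient of $\Lambda(\m)/Z(\m)$ is of the form $Z(\n)$ for an enhanced multisegment $\n<\m$.
\end{theorem}

This proves \cite[Conjecture 6.3]{GL}, and with it the conjecture that the classes $[\Lambda(\m)]$ form a $\Z$-basis of the Grothendieck group \cite[Conjecture 6.4]{GL}. Note that the former conjecture compares tableaux with the same entries, so it has to be read with dummy segments even when $\m$ has none. For instance, if $\m=[0,0]+[1,3]+[2,2]$, then $\Lambda(\m)\cong Z([1,2])\times Z([2,3])\times Z([0,0])$ has the subquotient $Z([0,3]+[2,2])$. In Theorem \ref{thm:A} it appears as $\n=[0,3]+[2,2]+[1,0]$.

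A multisegment is \emph{saturated} if all its segments have a point in common. This is the case in which the $\Lambda(\m)$ categorify the basis of Doubilet, Rota and Stein \cite[\S6.3]{GL}. Our second result says that in this case $\Lambda(\m)$ can be recovered from $Z(\m)$ and the order alone. Extension groups are taken in the category of all smooth representations.

\begin{theorem}\label{thm:B}
Let $\m$ be a saturated multisegment.
\begin{enumerate}
\item If $\n$ has the same content as $\m$ and $\n\not\ge\m$, then $\Ext^1(Z(\n),\Lambda(\m))=0$.
\item Let $\Pi$ be a representation of finite length with socle $Z(\m)$, such that every irreducible subquotient of $\Pi/Z(\m)$ is of the form $Z(\n)$ with $\n<\m$. Then $\Pi$ embeds in $\Lambda(\m)$.
\end{enumerate}
\end{theorem}

One would like to have Theorem \ref{thm:B} for all multisegments. We show in \S\ref{sec:ends} that this is false, and that no change of the partial order can repair it. We also show that the first part does not extend to $\Ext^2$.

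Let us place these results among earlier ones. Gurevich's proof that $Z(\m)$ is the socle of $\Lambda(\m)$, and has multiplicity one, uses graded modules over quiver Hecke algebras and normal sequences \cite{G2}. That paper also shows that the other subquotients lie in positive degree, and presents the graded modules as a basis. The extension to enhanced multisegments is in \cite{G3}. These results do not bound the subquotients in the dominance order. The bound on the number of rows is the width inequality of \cite{G1}. We reprove the statement about the socle, since it comes out of the same induction. Socles of products of two ladders, a special case of which is needed in \S\ref{sec:two}, are studied in \cite{LM} and more recently in \cite{FR}.

In the saturated case, triangularity has a known counterpart for polynomial rings. Rhoades and Skandera \cite{RS} proved that the bitableau basis and the dual canonical basis are related by a unitriangular matrix; see also Geck's comparison of the Murphy and Kazhdan--Lusztig bases \cite{Ge}. We therefore claim no novelty for the saturated case of Theorem \ref{thm:A} at the level of Grothendieck groups, although our proof avoids Kazhdan--Lusztig theory. We know of no earlier form of Theorem \ref{thm:B}.

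The proofs rest on the fact that the derivatives of irreducible representations with respect to a character of $\GL_1(F)$ act on $(P_\m,Q_\m)$ by crystal operators. For a suitable choice of the character, the derivative of a saturated $\Lambda(\m)$ is again RSK-standard. The choice is modelled on the algorithm of Leclerc and Toffin \cite{LT}. The main new ingredients are a description of the cokernel of the resulting embedding (Proposition \ref{prop:step}) and a sorting lemma for products of ladders (Corollary \ref{cor:sort}). The general case of Theorem \ref{thm:A} is reduced to the saturated one by taking derivatives, an idea that also underlies \cite{G3}.

\section{Operations on tableaux}

\subsection{Fillings}
A \emph{filling} is a sequence $T=(T_1,\dots,T_K)$ of non-empty finite subsets of $\Z$, its \emph{rows}. We display $T_1$ on top, and write each row in decreasing order, starting from the first column. The \emph{content} of $T$ is the multiset of its letters. Put $h_r(T_t)=\#\{x\in T_t:x\ge r\}$. We call $T$ a \emph{tableau} if $h_r(T_1)\ge\dots\ge h_r(T_K)$ for all $r$. These are the inverted Young tableaux of \cite{GL}.

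For any filling, let $\sh_r(T)$ be the partition obtained by sorting the numbers $h_r(T_t)$. We write $T\le T'$ if $T$ and $T'$ have the same content and $\sh_r(T)\dom\sh_r(T')$ for all $r$. This is a preorder on fillings and a partial order on tableaux.

Fix $i\in\Z$. A row is \emph{$i$-low} if it contains $i$ but not $i+1$, and \emph{$i$-high} if it contains $i+1$ but not $i$. To \emph{flip} such a row is to replace one of these two letters by the other. Clearly,
\begin{equation}\label{eq:flip}
\text{flips do not change $\sh_r(T)$ for $r\ne i+1$.}
\end{equation}
When $i$ is understood, $T\up$ denotes the result of flipping all $i$-low rows, and $T\dn$ the result of flipping all $i$-high rows. We say that $T$ is \emph{$i$-ordered} if every $i$-high row lies above every $i$-low row.

\begin{lemma}\label{lem:choice}
Let $T$ be a tableau. Assume one of the following.
\begin{enumerate}
\item[(a)] The letters of $T$ are at most $N$, $i<N$, and no row is $j$-low for $i<j<N$.
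\item[(b)] No row is $j$-high for $j>i$.
\end{enumerate}
Then $T$ is $i$-ordered, and $\sh_r(T)\dom\sh_r(T')$ for all $r>i$ and every filling $T'$ with the same content as $T$.
\end{lemma}

\begin{proof}
Let $x>i$ be a letter of $T$. In case (a), the row $T_t$ contains $x$ if and only if $h_x(T_t)$ has its largest possible value $N-x+1$. In case (b), it contains $x$ if and only if $h_x(T_t)>0$. In both cases $x$ occupies the top $m_x$ rows, where $m_x$ is its multiplicity. Taking $x=i+1$, we see that $T$ is $i$-ordered. For $r>i$, the sum of the $j$ largest parts of $\sh_r(T')$ is at most $\sum_{x\ge r}\min(j,m_x)$, and equality holds for $T'=T$.
\end{proof}

\subsection{Brackets}
Let $w$ be a word in the alphabet $\Z$. Regard each letter $i+1$ as an opening bracket and each letter $i$ as a closing one, and match brackets as usual. The unmatched letters form a subword $i^p(i+1)^q$. Put $\eps_i(w)=p$ and $\eps_i^*(w)=q$. Let $U_iw$ and $U_i^*w$ be obtained by replacing this subword by $(i+1)^{p+q}$ and by $i^{p+q}$, respectively. Neither operation changes the matching. Hence $w$ is determined by $U_iw$ and $p$, and also by $U_i^*w$ and $q$.

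We apply these operations to a tableau $T$ through its word $w(T)=T_K\cdots T_1$. If $T$ is $i$-ordered, then the unmatched letters are exactly those in the $i$-low and $i$-high rows. Thus
\begin{equation}\label{eq:ordered}
\begin{gathered}
\eps_i(T)=\#\{i\text{-low rows}\},\qquad U_iT=T\up,\\
\eps_i^*(T)=\#\{i\text{-high rows}\},\qquad U_i^*T=T\dn
\end{gathered}
\end{equation}
for an $i$-ordered tableau $T$.

\begin{lemma}\label{lem:extreme}
Let $T$ be a tableau and $r\in\Z$.
\begin{enumerate}
\item If the letters of $T$ are at most $N$ and $\eps_i(T)=0$ for $r\le i<N$, then each row meets $[r,\infty)$ in the empty set or in an interval ending at $N$.
\item If $\eps_i^*(T)=0$ for all $i\ge r$, then each row meets $[r,\infty)$ in the empty set or in an interval beginning at $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is an $i$ in the given range for which some row is $i$-low (in the first case) or $i$-high (in the second). For the largest such $i$ the tableau is $i$-ordered by Lemma \ref{lem:choice}. This contradicts \eqref{eq:ordered}.
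\end{proof}

\subsection{The RSK correspondence}
Let $\m$ be a finite multiset of pairs of integers $[a,b]$. List the pairs by decreasing $b$, breaking ties by increasing $a$, and let $w^{\mathrm b}(\m)$ be the resulting word of begin points. Define the word of end points $w^{\mathrm e}(\m)$ in the same way, with the roles of $a$ and $b$ interchanged. Then $P_\m$ and $Q_\m$ are the tableaux whose words are Knuth equivalent to $w^{\mathrm b}(\m)$ and $w^{\mathrm e}(\m)$. (See \cite[Appendix A]{GL} for the dictionary with column insertion.) The map $\m\mapsto(P_\m,Q_\m)$ is a bijection onto the pairs of tableaux of the same shape. It commutes with order preserving relabellings of the end points.

Set $\eps_i(\m)=\eps_i(w^{\mathrm b}(\m))$, and let $U_i\m$ be obtained by applying $U_i$ to the begin points. Set $\eps_i^*(\m)=\eps_i^*(w^{\mathrm e}(\m))$, and let $U_i^*\m$ be obtained by applying $U_i^*$ to the end points. Crystal operators respect Knuth equivalence and preserve the recording tableau. In our notation this standard fact reads as follows.

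\begin{proposition}[{\cite[\S5.5]{LLT}, \cite{vL}}]\label{prop:crystal}
The operations $U_i$ and $U_i^*$ take tableaux to tableaux, and
\begin{align*}
\eps_i(\m)&=\eps_i(P_\m),&(P_{U_i\m},Q_{U_i\m})&=(U_iP_\m,Q_\m),\\
\eps_i^*(\m)&=\eps_i^*(Q_\m),&(P_{U_i^*\m},Q_{U_i^*\m})&=(P_\m,U_i^*Q_\m).
\end{align*}
\end{proposition}

By a \emph{pair} $(P,Q)$ we mean two fillings whose corresponding rows have equal length. Matching the entries of $P_t$ and $Q_t$ in order gives a multiset $\la_t$. The pair is \emph{admissible} if every $\la_t$ is an enhanced multisegment. If $\m$ is an enhanced multisegment, then $(P_\m,Q_\m)$ is admissible \cite[\S5.1]{GL}. The pair is \emph{$N$-saturated} if all letters of $P$ are at most $N$ and all letters of $Q$ are at least $N$.

An enhanced multisegment without dummies will be called \emph{genuine}. An enhanced multisegment is determined by its content and its genuine part.

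\section{Derivatives of products of ladders}

\subsection{Basics}
Let $\chi_i=|\cdot|^i$, a character of $\GL_1(F)$. All representations are complex, smooth and of finite length, with cuspidal support in $\{\chi_i:i\in\Z\}$. The \emph{degree} of a representation of $\GL_n(F)$ is $n$, and $\times$ denotes normalized parabolic induction. We use the following facts from \cite[\S\S4, 6--8]{Ze}.

\begin{enumerate}
\item[(Z1)] A product of representations $Z(\Delta)$ attached to pairwise unlinked segments is irreducible. If $\Delta_s$ does not precede $\Delta_t$ for $s<t$, then $Z(\Delta_1+\dots+\Delta_k)$ is the socle of $Z(\Delta_1)\times\dots\times Z(\Delta_k)$, and the cosocle of the product in reverse order.
\item[(Z2)] In $Z(\m_1)\times\dots\times Z(\m_s)$ the representation $Z(\m_1+\dots+\m_s)$ has multiplicity one. Every irreducible subquotient is obtained from it by repeatedly replacing two linked segments by their union and intersection.
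\end{enumerate}

For an admissible pair with $K$ rows we set
\[
\Lambda(P,Q)=Z(\la_K)\times\dots\times Z(\la_1),
\]
so that $\Lambda(\m)=\Lambda(P_\m,Q_\m)$. If $(P,Q)$ is $N$-saturated, all segments involved contain $N$. By (Z2), every irreducible subquotient of $\Lambda(P,Q)$ is then $Z(\n)$ for a genuine $\n$ with the content of $(P,Q)$. If in addition $P$ and $Q$ are tableaux, then $(P,Q)=(P_\m,Q_\m)$ for a unique saturated $\m$, and we write $Z(P,Q)=Z(\m)$.

Let $\Pi$ have degree $n$. Denote by $J_i^k\Pi$ the direct summand of its Jacquet module of type $(k,n-k)$ on which $\GL_k(F)$ has cuspidal support $\chi_i,\dots,\chi_i$. The functor $J_i^k$ is exact, and the irreducible subquotients of $J_i^k\Pi$ have the form $\chi_i^{\times k}\otimes\sigma$. Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\Ext^j(\Pi,\chi_i^{\times k}\times\Sigma)\cong\Ext^j(J_i^k\Pi,\chi_i^{\times k}\otimes\Sigma),\qquad j\ge0.
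\end{equation}
Let $\eps_i(\Pi)$ be the largest $k$ such that $J_i^k\Pi\ne0$. Define $J_i^{*k}$ and $\eps_i^*$ similarly, using the Jacquet module of type $(n-k,k)$ and the character $\chi_{i+1}$ on the right.

\begin{proposition}[{\cite{Ja}, \cite{Mi}, \cite[Theorem 5.11]{LM}}]\label{prop:der}
Let $\m$ be genuine and $\pi=Z(\m)$. Then $\eps_i(\pi)=\eps_i(\m)$ and $\eps_i^*(\pi)=\eps_i^*(\m)$. If these numbers are $k$ and $l$, then
\[
J_i^k\pi\cong\chi_i^{\times k}\otimes Z(U_i\m),\qquad J_i^{*l}\pi\cong Z(U_i^*\m)\otimes\chi_{i+1}^{\times l}.
\]
\end{proposition}

We write $D_i\pi=Z(U_i\m)$ and $D_i^*\pi=Z(U_i^*\m)$. It is part of the same theory that $\eps_i(D_i\pi)=0$ and $\pi=\soc(\chi_i^{\times k}\times D_i\pi)$. In particular, $\pi$ is determined by $\eps_i(\pi)$ and $D_i\pi$. The same holds on the right.

By the geometric lemma \cite{BZ}, $\eps_i$ is additive on products. Moreover, suppose that $k_j=\eps_i(\Pi_j)$ and $J_i^{k_j}\Pi_j\cong\chi_i^{\times k_j}\otimes\Pi_j'$ for $j=1,2$. Then only one term of the geometric lemma contributes in top order, so that
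\begin{equation}\label{eq:top}
J_i^{k_1+k_2}(\Pi_1\times\Pi_2)\cong\chi_i^{\times(k_1+k_2)}\otimes(\Pi_1'\times\Pi_2').
\end{equation}

Each statement in this section has a \emph{mirror image}, obtained by applying the automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$, which reverses products and takes $[a,b]$ to $[-b,-a]$. The mirror image concerns $J_i^{*k}$, $\chi_{i+1}$, $Q$, $Q\dn$ and $i\ge N$ in place of $J_i^k$, $\chi_i$, $P$, $P\up$ and $i<N$. It interchanges low with high and top with bottom, so the condition of being $i$-ordered is unchanged. We use mirror images freely.

\begin{lemma}\label{lem:transfer}
Suppose that $\eps_i(\Pi)=k$ and $J_i^k\Pi\cong\chi_i^{\times k}\otimes\Pi'$. Let $\phi:\Pi\to\chi_i^{\times k}\times\Pi'$ be the map given by \eqref{eq:frob}.
\begin{enumerate}
\item $D_i$ is a multiplicity preserving bijection from the irreducible subquotients of $\Pi$ with $\eps_i=k$ onto the irreducible subquotients of $\Pi'$.
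\item The kernel of $\phi$ is the largest subrepresentation killed by $J_i^k$.
\item If every irreducible subrepresentation of $\Pi$ has $\eps_i=k$, then $\phi$ is injective, and $D_i$ is a multiplicity preserving bijection from the irreducible summands of $\soc\Pi$ onto those of $\soc\Pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from Proposition \ref{prop:der} and exactness. It implies that $\eps_i(\Pi')=0$. By \eqref{eq:top}, $J_i^k\phi$ is therefore an isomorphism, so $J_i^k$ kills the kernel and the cokernel of $\phi$. Conversely, $\phi$ vanishes on any subrepresentation killed by $J_i^k$, by \eqref{eq:frob}. This proves the second part and the injectivity in the third.

By \eqref{eq:frob}, no irreducible subrepresentation of $\chi_i^{\times k}\times\Pi'$ is killed by $J_i^k$, so all of them lie in the image of $\phi$. Hence, for $\pi$ irreducible with $\eps_i(\pi)=k$,
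\[
\Hom(\pi,\Pi)\cong\Hom(\pi,\chi_i^{\times k}\times\Pi')\cong\Hom(D_i\pi,\Pi').\qedhere
\]
\end{proof}

\subsection{Jacquet modules}

\begin{lemma}\label{lem:jac}
Let $(P,Q)$ be $N$-saturated and $i<N$. In the Grothendieck group,
\[
[J_i^k\Lambda(P,Q)]=\sum_{\hat P}[\chi_i^{\times k}\otimes\Lambda(\hat P,Q)],
\]
where $\hat P$ ranges over the fillings obtained from $P$ by flipping $k$ of its $i$-low rows. If $k$ is the total number of $i$-low rows, then $\eps_i(\Lambda(P,Q))=k$ and $J_i^k\Lambda(P,Q)\cong\chi_i^{\times k}\otimes\Lambda(P\up,Q)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:der}, $\eps_i(Z(\la_t))=0$ unless $P_t$ is $i$-low. In that case $\eps_i(Z(\la_t))=1$ and $D_i$ flips the row. Now apply the geometric lemma and \eqref{eq:top}.
\end{proof}

\subsection{Moving a character across ladders}

\begin{lemma}\label{lem:move}
Let $\la$ be a ladder all of whose segments contain $N$, and let $A$ be its set of begin points. Let $i<N$, $\chi=\chi_i$ and $k\ge1$.
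\begin{enumerate}
\item If $A$ is not $i$-high, then $\chi^{\times k}\times Z(\la)$ is irreducible, hence isomorphic to $Z(\la)\times\chi^{\times k}$.
\item If $A$ is $i$-high and $\la^-$ is the ladder obtained by flipping $A$, then there is an exact sequence
\[
0\to Z(\la^-)\times\chi^{\times(k-1)}\to\chi^{\times k}\times Z(\la)\to Z(\la)\times\chi^{\times k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=\chi^{\times k}\times Z(\la)$. A segment containing $N$ is linked to $[i,i]$ only if it begins at $i+1$. By (Z2), the irreducible subquotients of $\Theta$ are thus of two kinds. Those of the first kind have $k$ segments $[i,i]$. Those of the second kind occur only if $i+1\in A$. They have $k-1$ segments $[i,i]$, and the begin point $i+1$ has been replaced by $i$. In both cases all remaining segments contain $N$.

The first kind has $\eps_{i-1}^*=k$ and the second has $\eps_{i-1}^*=k-1$. Since $J_{i-1}^{*k}\Theta\cong Z(\la)\otimes\chi^{\times k}$, there is exactly one subquotient of the first kind, counted with multiplicity. If $i+1\notin A$, we are done.

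Suppose that $i+1\in A$. Then $\eps_i(Z(\la))=0$, so $\eps_i(\Theta)=k$ and $J_i^k\Theta$ is irreducible. For a subquotient of the second kind, $\eps_i$ is the number of segments beginning at $i$. If $i\in A$, this number is $k+1$, which is impossible. This proves (1).

If $i\notin A$, the number is $k$, so there is at most one subquotient of the second kind. We have $Z(\la^-)\hookrightarrow\chi\times Z(\la)$, and so $\chi^{\times(k-1)}\times Z(\la^-)\hookrightarrow\Theta$. By (1) this subrepresentation is irreducible and isomorphic to $Z(\la^-)\times\chi^{\times(k-1)}$. It is of the second kind. By the mirror image of Lemma \ref{lem:transfer}(2), it is the kernel of the natural map $\Theta\to Z(\la)\times\chi^{\times k}$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $(P,Q)$ be $N$-saturated and $i<N$. Suppose that $P$ is $i$-ordered, with $k$ $i$-low rows. Then there is an exact sequence
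\begin{equation}\label{eq:step}
0\to\Lambda(P,Q)\to\chi_i^{\times k}\times\Lambda(P\up,Q)\to C\to0
\end{equation}
with the following properties.
\begin{enumerate}
\item If $\pi$ is an irreducible subrepresentation of $\Lambda(P,Q)$, then $\eps_i(\pi)=k$ and $D_i\pi$ embeds in $\Lambda(P\up,Q)$.
\item $J_i^kC=0$.
\item Let $Z(\n)$ be an irreducible subrepresentation of $C$, where $\n$ has the content of $(P,Q)$. Then $Z(\n)$ embeds in $\Lambda(\tilde P,Q)$ for a filling $\tilde P$ obtained from $P\up$ by flipping $k$ of its $i$-high rows.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\chi=\chi_i$. We first prove the following claim for any $N$-saturated pair $(T,Q)$ and any $k\ge0$. The representation $\chi^{\times k}\times\Lambda(T,Q)$ has a finite filtration, each graded piece of which embeds in
\[
\Lambda(\tilde T,Q)\times\chi^{\times(k-l)},
\]
where $l\le k$ and $\tilde T$ is obtained from $T$ by flipping $l$ of its $i$-high rows. Moreover, if $T$ has at least $k$ $i$-high rows, then the first term of the filtration is $\Lambda(T_0,Q)$, where $T_0$ is obtained by flipping the $k$ bottommost of them.

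We use induction on the number $K$ of rows. The cases $K=0$ and $k=0$ are trivial. Write $\Lambda(T,Q)=Z(\la_K)\times\Lambda'$. If $T_K$ is not $i$-high, then $\chi^{\times k}\times\Lambda(T,Q)\cong Z(\la_K)\times(\chi^{\times k}\times\Lambda')$ by Lemma \ref{lem:move}, and the induction hypothesis applies. Otherwise the same lemma gives an exact sequence
\[
0\to Z(\la_K^-)\times(\chi^{\times(k-1)}\times\Lambda')\to\chi^{\times k}\times\Lambda(T,Q)\to Z(\la_K)\times(\chi^{\times k}\times\Lambda').
\]
The outer terms are filtered by the induction hypothesis. The image of the last map inherits a filtration whose graded pieces embed in those of the last term. The claim follows.

Take $T=P\up$. Since $P$ is $i$-ordered, $T_0=P$, and we obtain \eqref{eq:step}. Part (1) follows from \eqref{eq:frob} and Lemma \ref{lem:jac}. Part (2) holds because $J_i^k$ takes both of the first two terms of \eqref{eq:step} to $\chi^{\times k}\otimes\Lambda(P\up,Q)$. In (3), $Z(\n)$ embeds in a graded piece, hence in some $\Lambda(\tilde P,Q)\times\chi^{\times(k-l)}$. No segment of $\n$ ends at $i$, so $\eps_{i-1}^*(Z(\n))=0$. This forces $l=k$.
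\end{proof}

\section{Triangularity}

We prove the following statement, which contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item Let $(P,Q)$ be an admissible pair of fillings. Every irreducible subquotient of $\Lambda(P,Q)$ is $Z(\n)$ for an enhanced multisegment $\n$ with $P_\n\le P$ and $Q_\n\le Q$.
\item For every enhanced multisegment $\m$, the representation $Z(\m)$ is the socle of $\Lambda(\m)$ and has multiplicity one in it.
\end{enumerate}
\end{theorem}

\subsection{The saturated case}
In this subsection $(P,Q)$ is $N$-saturated.

\begin{proof}[Proof of Theorem \ref{thm:main}(1) in the saturated case]
Let $Z(\n)$ be a subquotient of $\Lambda(P,Q)$. Fix $r\le N$. We show that $\mu=\sh_r(P_\n)$ dominates $\lambda=\sh_r(P)$.

Suppose that $\eps_i(\n)>0$ for some $r\le i<N$. By Proposition \ref{prop:der} and Lemma \ref{lem:jac}, $Z(U_i\n)$ is a subquotient of some $\Lambda(\hat P,Q)$. We have $\sh_r(\hat P)=\lambda$ by \eqref{eq:flip}, and $\sh_r(P_{U_i\n})=\mu$ by Proposition \ref{prop:crystal}. By induction on the degree, we may therefore assume that $\eps_i(\n)=0$ for $r\le i<N$.

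By Lemma \ref{lem:extreme}, each row of $P_\n$ now meets $[r,\infty)$ in an interval ending at $N$, possibly empty. Count the letters in $[r,\infty)\cap[N-j+1,N]$. In $P_\n$ there are exactly $\sum_t\min(j,\mu_t)$ of them. In $P$ there are at most $\sum_t\min(j,\lambda_t)$. The two fillings have the same content, so
\[
\sum_t\min(j,\mu_t)\le\sum_t\min(j,\lambda_t),\qquad j\ge1.
\]
Thus the conjugate of $\lambda$ dominates that of $\mu$, that is, $\mu\dom\lambda$. Hence $P_\n\le P$.

For $Q$ it is enough to consider $r\ge N$. We use the operators $U_i^*$, $i\ge r$, in the same way, and then count the letters in $[r,r+j-1]$.
\end{proof}

\begin{lemma}\label{lem:oneside}
Let $Z(\n)$ be an irreducible subrepresentation of $\Lambda(P,Q)$. If $P$ is a tableau, then $P_\n=P$. If $Q$ is a tableau, then $Q_\n=Q$.
\end{lemma}

\begin{proof}
Let $P$ be a tableau. We use induction on the degree. If $P$ has no $i$-low row for any $i<N$, then by Lemma \ref{lem:choice}(a) it is the least tableau of its content. Since $P_\n\le P$, we get $P_\n=P$.

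Otherwise take the largest $i<N$ for which there is an $i$-low row. Then $P$ is $i$-ordered. By Proposition \ref{prop:step}(1) and \eqref{eq:ordered}, we have $\eps_i(P_\n)=\eps_i(P)$, and $Z(U_i\n)$ embeds in $\Lambda(U_iP,Q)$. By induction $U_iP_\n=U_iP$. Hence $P_\n=P$.

For $Q$, take the largest $i\ge N$ for which there is an $i$-high row. Then use Lemma \ref{lem:choice}(b) and the mirror image of Proposition \ref{prop:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) in the saturated case]
Let $(P,Q)=(P_\m,Q_\m)$. By Lemma \ref{lem:oneside}, every irreducible subrepresentation of $\Lambda(\m)$ is isomorphic to $Z(\m)$. It remains to show that the multiplicity is one. We use induction on the degree.

Suppose that $P$ has an $i$-low row with $i<N$, and take $i$ maximal. By Lemmas \ref{lem:choice} and \ref{lem:jac} and by \eqref{eq:ordered}, we have $\eps_i(\Lambda(\m))=\eps_i(\m)$ and $\Lambda(P\up,Q)=\Lambda(U_i\m)$. By Lemma \ref{lem:transfer}(1), the multiplicity equals that of $Z(U_i\m)$ in $\Lambda(U_i\m)$, which is one. The case where $Q$ has an $i$-high row with $i\ge N$ is the same, with $U_i^*$ in place of $U_i$.

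In the remaining case $\m$ is the least multisegment of its content, by Lemma \ref{lem:choice}. By part (1), all irreducible subquotients of $\Lambda(\m)$ are then isomorphic to $Z(\m)$. By (Z2), one of them has multiplicity one.
\end{proof}

\subsection{Enhanced multisegments}
We now finish the proof of Theorem \ref{thm:main}. Let $(P,Q)$ be admissible, and let $c$ be a letter of $Q$ such that $c+1$ is not a letter of $Q$. Denote its multiplicity by $k$. Let $Q^+$ be obtained by replacing every $c$ by $c+1$. For $\n$ with the content of $(P,Q)$, define $\n^+$ by making the same replacement in the end points. This relabelling preserves the order of the letters that occur. It therefore commutes with RSK and respects the relation $\le$.

Finitely many such replacements, starting with the largest letter, lead to a saturated pair. So it suffices to deduce the theorem for $(P,Q)$ from the theorem for $(P,Q^+)$.

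Let $\n'$ be an enhanced multisegment with the content of $(P,Q^+)$. None of its segments ends at $c$. By Proposition \ref{prop:der}, $\eps_c^*(Z(\n'))$ is the number of its non-dummy segments that end at $c+1$. This number equals $k$ if and only if $\n'=\n^+$ for an enhanced multisegment $\n$, and in that case $D_c^*Z(\n^+)=Z(\n)$. Applying the same reasoning to each row and using \eqref{eq:top}, we get
\[
\eps_c^*(\Lambda(P,Q^+))=k,\qquad J_c^{*k}\Lambda(P,Q^+)\cong\Lambda(P,Q)\otimes\chi_{c+1}^{\times k}.
\]
By Lemma \ref{lem:transfer}(1), the irreducible subquotients of $\Lambda(P,Q)$ are the $Z(\n)$ for which $Z(\n^+)$ occurs in $\Lambda(P,Q^+)$, with the same multiplicities. This gives part (1) and the multiplicity statement in part (2). Finally, if $(P,Q)=(P_\m,Q_\m)$, then the socle $Z(\m^+)$ of $\Lambda(\m^+)$ has $\eps_c^*=k$. By Lemma \ref{lem:transfer}(3), $\soc\Lambda(\m)=Z(\m)$. \qed

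\subsection{Consequences}

\begin{corollary}
The classes $[\Lambda(\m)]$, with $\m$ genuine, form a $\Z$-basis of the group spanned by the classes $[Z(\m)]$. The same holds when $\m$ ranges over the enhanced multisegments of a fixed content.
\end{corollary}

\begin{proof}
The second statement is immediate from Theorem \ref{thm:A}. For the first, fix a cuspidal support, so that only finitely many genuine multisegments are involved. Order them first by the number of segments, and then by a total order refining $\le$. If $\m$ is genuine and $\n<\m$ is not, then the genuine part of $\n$ has fewer segments than $\m$. So the transition matrix is unitriangular.
\end{proof}

The next statement bounds the subquotients of an arbitrary product. Comparing numbers of rows recovers the subadditivity of the width \cite{G1}.

\begin{corollary}
Every irreducible subquotient of $Z(\m_1)\times\dots\times Z(\m_s)$ is $Z(\n)$ for an enhanced multisegment $\n$ with the content of $\m_1+\dots+\m_s$ such that, for all $r$,
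\[
\sh_r(P_\n)\dom\bigcup_j\sh_r(P_{\m_j}),\qquad\sh_r(Q_\n)\dom\bigcup_j\sh_r(Q_{\m_j}).
\]
Here $\bigcup$ denotes the union of multisets of parts.
\end{corollary}

\begin{proof}
The product embeds in $\Lambda(\m_1)\times\dots\times\Lambda(\m_s)$, to which Theorem \ref{thm:main}(1) applies.
\end{proof}

\section{Extensions}

Throughout this section all pairs are $N$-saturated. To use Proposition \ref{prop:step}(3), we need to control the socle of $\Lambda(\tilde P,Q)$ when $\tilde P$ is not a tableau.

\subsection{Two rows}\label{sec:two}

\begin{lemma}\label{lem:two}
Let $(P,Q)$ be a pair of tableaux with two rows. Suppose that $P_1$ is $i$-high, that $P_2$ is $i$-low, and that their letters $i+1$ and $i$ lie in the same column. Let $\tilde P$ be obtained by flipping both rows. Then $\Lambda(\tilde P,Q)$ embeds in $\Lambda(P,Q)$. The same holds with the roles of $P$ and $Q$ interchanged.
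\end{lemma}

\begin{proof}
Encode a filling with two rows by assigning to each integer the symbol $\mathsf 2$, $\mathsf t$, $\mathsf b$ or $\mathsf 0$, according as it lies in both rows, only in the top row, only in the bottom row, or in neither. We read the symbols in decreasing order of the integers. Deleting all $\mathsf 0$'s and $\mathsf 2$'s gives the \emph{reduced word}. The filling is a tableau if and only if every prefix of the reduced word has at least as many $\mathsf t$'s as $\mathsf b$'s.

Call $(T,\tilde T)$ a \emph{switch} if $T$ is a tableau with reduced word $A\,\mathsf{tb}\,B$, where $A$ has equally many $\mathsf t$'s and $\mathsf b$'s, and $\tilde T$ is obtained by interchanging the two displayed symbols. The fillings $P$, $\tilde P$ of the lemma form a switch.

\emph{Claim. If $(P,\tilde P)$ is any switch and $Q$ is a tableau, then every irreducible subrepresentation $\pi$ of $\Lambda(\tilde P,Q)$ is isomorphic to $Z(P,Q)$.}

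We use induction on the degree. Consider the following moves on the symbols of $j+1$ and $j$, where $j<N$:
\[
(\mathsf 0,s)\mapsto(s,\mathsf 0)\ \ (s\ne\mathsf 0),\qquad
(s,\mathsf 2)\mapsto(\mathsf 2,s)\ \ (s\ne\mathsf 2),\qquad
(\mathsf t,\mathsf b)\mapsto(\mathsf 2,\mathsf 0).
\]
The last move is allowed only if both symbols lie in $A$ or both lie in $B$. Suppose that a move applies to $P$. Then $P$ and $\tilde P$ are both $j$-ordered, with the same number $k>0$ of $j$-low rows. The move produces $P\up$, and $(P\up,\tilde P\up)$ is again a switch. By Proposition \ref{prop:step}(1) and the induction hypothesis, $\eps_j(\pi)=k$ and $D_j\pi\cong Z(P\up,Q)$. The representation $Z(P,Q)$ has the same two properties, so it is isomorphic to $\pi$.

Suppose now that no move applies. Then $A$ is empty and $B$ consists of $\mathsf t$'s. Reading from $N$ downwards,
\[
P=\mathsf 2^a\,\mathsf{tb}\,\mathsf t^c\,\mathsf{00}\cdots,\qquad\tilde P=\mathsf 2^a\,\mathsf{bt}\,\mathsf t^c\,\mathsf{00}\cdots.
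\]
Let $j+1$ and $j$ be the positions of the displayed symbols. The filling $\tilde P$ has one $j$-low row, and no $x$-low row for any other $x<N$. By Lemma \ref{lem:jac}, $\eps_j(\pi)\le1$ and $\eps_x(\pi)=0$ for all other $x<N$.

Write $\pi=Z(\n)$. If $\eps_j(\pi)=0$, then by Lemma \ref{lem:extreme} all rows of $P_\n$ are intervals ending at $N$. The second row then consists of the letters that occur twice, so it has length $a$. But $Q_\n=Q$ by Lemma \ref{lem:oneside}, and the second row of $Q$ has length $a+1$. This contradiction shows that $\eps_j(\pi)=1$. By Lemma \ref{lem:jac}, $D_j\pi$ embeds in $\Lambda(\tilde P\up,Q)=\Lambda(P\up,Q)$, whose socle is $Z(P\up,Q)$. As before, $\pi\cong Z(P,Q)$. The claim is proved.

Return to the situation of the lemma, where $\tilde P\up=P\up$ and $\eps_i(Z(P,Q))=1$. By the claim and Lemma \ref{lem:transfer}(3), $\Lambda(\tilde P,Q)$ embeds in $\chi_i\times\Lambda(P\up,Q)$. We show that its image in the cokernel $C$ of \eqref{eq:step} is zero. Otherwise this image has an irreducible subrepresentation $\pi$. Being a subquotient of $\Lambda(\tilde P,Q)$, it has the content of $(P,Q)$. By Proposition \ref{prop:step}(3), $\pi$ embeds in $\Lambda(P,Q)$ or in $\Lambda(\tilde P,Q)$. In either case $\pi\cong Z(P,Q)$, which contradicts $J_i^1C=0$.

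For a switch $(Q,\tilde Q)$ we use the right derivatives $D_j^*$ with $j\ge N$. The moves become
\[
(\mathsf 2,s)\mapsto(s,\mathsf 2)\ \ (s\ne\mathsf 2),\qquad
(s,\mathsf 0)\mapsto(\mathsf 0,s)\ \ (s\ne\mathsf 0),\qquad
(\mathsf t,\mathsf b)\mapsto(\mathsf 0,\mathsf 2).
\]
When none applies, $\tilde Q=\cdots\mathsf{00}\,\mathsf{bt}\,\mathsf t^c\,\mathsf 2^a$, the last symbol being that of $N$. With $j$ as before, this filling has one $j$-high row and no $x$-high row for any other $x\ge N$. The rest of the argument is unchanged, using Lemma \ref{lem:extreme}(2) and the equality $P_\n=P$.
\end{proof}

\begin{corollary}\label{cor:sort}
Let $(P,Q)$ be a pair of tableaux and $i<N$. Let $\tilde P$ be obtained from $P$ by flipping some $i$-low and $i$-high rows. Then there is a tableau $P^\sharp$, also obtained from $P$ by such flips and with the same content as $\tilde P$, such that $\Lambda(\tilde P,Q)$ embeds in $\Lambda(P^\sharp,Q)$. The same holds for $Q$ and $i\ge N$.
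\end{corollary}

\begin{proof}
Consider a column of $P$. Among its letters $i+1$, those whose row also contains $i$ are on top. Among its letters $i$, those whose row also contains $i+1$ are at the bottom. Hence the $i$-low and $i$-high rows whose letter $i$ or $i+1$ lies in this column form a consecutive run. The entries of the column above the run are at least $i+1$, and those below it are at most $i$. Thus $\tilde P$ is a tableau if, within each run, its $i$-high rows lie above its $i$-low rows.

Otherwise some run contains adjacent rows $t$, $t+1$ such that $\tilde P_t$ is $i$-low and $\tilde P_{t+1}$ is $i$-high. After both are flipped, these two rows form a tableau, since outside the given column they agree with $P$. Apply Lemma \ref{lem:two} to the adjacent factors $Z(\la_{t+1})\times Z(\la_t)$. By exactness of induction, $\Lambda(\tilde P,Q)$ embeds in the product attached to the new filling. Each such step moves a letter $i+1$ upwards, so the process ends with a tableau. The proof for $Q$ is identical.
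\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We prove (1) by induction on the degree. Let $(P,Q)=(P_\m,Q_\m)$ and $\pi=Z(\n)$. If $P$ has no $i$-low row with $i<N$ and $Q$ has no $i$-high row with $i\ge N$, then $\m$ is the least multisegment of its content, and there is nothing to prove.

Suppose that $P$ has an $i$-low row with $i<N$, and take $i$ maximal. By Lemma \ref{lem:choice}(a), $P$ is $i$-ordered, and for every filling $T$ with the content of $P$,
\begin{equation}\label{eq:auto}
\sh_r(P)\dom\sh_r(T)\text{ for all }r\ne i+1\quad\Longrightarrow\quad P\le T.
\end{equation}
Let $k=\eps_i(\m)$ and $\m'=U_i\m$, so that $\Lambda(\m')=\Lambda(P\up,Q)$. The sequence \eqref{eq:step} gives an exact sequence
\[
\Hom(\pi,C)\to\Ext^1(\pi,\Lambda(\m))\to\Ext^1(\pi,\chi_i^{\times k}\times\Lambda(\m')).
\]
We show that the outer terms vanish.

Suppose that $\pi$ embeds in $C$. By Proposition \ref{prop:step}(3) and Corollary \ref{cor:sort}, it embeds in $\Lambda(P^\sharp,Q)$, where $P^\sharp$ is a tableau obtained from $P$ by flips and having the same content. By Theorem \ref{thm:main}(2), $(P_\n,Q_\n)=(P^\sharp,Q)$. By \eqref{eq:flip} and \eqref{eq:auto}, $P\le P^\sharp$. Thus $\m\le\n$, contrary to our assumption.

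Next, let $\chi_i^{\times k}\otimes\sigma$ be an irreducible subquotient of $J_i^k\pi$. Since $\pi$ embeds in $\Lambda(\n)$, Lemma \ref{lem:jac} shows that $\sigma$ is a subquotient of $\Lambda(\hat P,Q_\n)$, where $\hat P$ is obtained from $P_\n$ by flipping $k$ of its $i$-low rows. By Theorem \ref{thm:main}(1), $\sigma=Z(\n')$, where $\n'$ has the content of $\m'$, $P_{\n'}\le\hat P$ and $Q_{\n'}\le Q_\n$.

We claim that $\n'\not\ge\m'$. Otherwise $Q\le Q_\n$ and $P\up\le\hat P$. By \eqref{eq:flip} and \eqref{eq:auto}, the latter inequality implies $P\le P_\n$, and again $\m\le\n$.

It follows that $\Hom(\sigma,\Lambda(\m'))=0$ by Theorem \ref{thm:main}(2), and that $\Ext^1(\sigma,\Lambda(\m'))=0$ by the induction hypothesis. For representations of finite length we have the K\"unneth formula \cite{Ra}
\begin{equation}\label{eq:kun}
\Ext^*(\tau\otimes\sigma,\tau'\otimes\sigma')\cong\Ext^*(\tau,\tau')\otimes\Ext^*(\sigma,\sigma').
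\end{equation}
Hence $\Ext^1(\chi_i^{\times k}\otimes\sigma,\chi_i^{\times k}\otimes\Lambda(\m'))=0$. This holds for every irreducible subquotient of $J_i^k\pi$, so $\Ext^1(\pi,\chi_i^{\times k}\times\Lambda(\m'))=0$ by \eqref{eq:frob}.

If instead $Q$ has an $i$-high row with $i\ge N$, take $i$ maximal. Lemma \ref{lem:choice}(b) gives \eqref{eq:auto} for $Q$. The same argument applies, with the mirror images of Lemma \ref{lem:jac} and Proposition \ref{prop:step}, and with Corollary \ref{cor:sort} for $Q$. This proves (1).

In (2), part (1) gives $\Ext^1(\Pi/Z(\m),\Lambda(\m))=0$. So the embedding of $Z(\m)$ in $\Lambda(\m)$ extends to $\Pi$. The extension is injective, because it is injective on the socle.
\end{proof}

\begin{corollary}
Let $\m$ and $\n$ be saturated, with the same content, and suppose that $\n\not\ge\m$. Then
\[
\Ext^1(Z(\n),Z(\m))\cong\Hom(Z(\n),\Lambda(\m)/Z(\m)).
\]
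In particular, this group vanishes if $\m$ and $\n$ are incomparable.
\end{corollary}

\begin{proof}
Apply $\Hom(Z(\n),-)$ to $0\to Z(\m)\to\Lambda(\m)\to\Lambda(\m)/Z(\m)\to0$, and use Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

\section{Loose ends}\label{sec:ends}

\subsection{Saturation is necessary}
For $j=0,1,2$ let
\[
\m_j=j\,([0,3]+[1,1])+(2-j)([0,1]+[1,3])+[3,3].
\]

\begin{proposition}
The representation $Z(\m_1)$ has multiplicity one in $\Lambda(\m_2)$; in particular $\m_1<\m_2$. There is a representation $\Pi$ with socle $Z(\m_2)$ such that $\Pi/Z(\m_2)$ has length at least two and all its irreducible subquotients are isomorphic to $Z(\m_1)$. Hence both parts of Theorem \ref{thm:B} fail for $\m_2$.
\end{proposition}

\begin{proof}
Put $X=Z([0,1])$ and $Y=Z([1,3])$. In the Grothendieck ring, $[X][Y]=u+v$, where $u=[Z([0,3])][Z([1,1])]$ and $v=[Z([0,1]+[1,3])]$. The ladders of $\m_2$ are, from the top,
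\[
[3,3]+[1,1],\qquad[1,3],\qquad[0,3],\qquad[0,1].
\]
Therefore $[\Lambda(\m_2)]=(u^2+uv)[\chi_3]$. By (Z1), $u^2[\chi_3]=[Z(\m_2)]$. By (Z2), $uv[\chi_3]$ contains $Z(\m_1)$ exactly once. This gives the first assertion.

Now let $\Theta=\chi_3\times X\times X\times Y\times Y$. By (Z2), its irreducible subquotients are among the $Z(\m_j)$. The last four factors form $\Lambda(\m')$ for $\m'=2[0,3]+2[1,1]$, and $\eps_3(\Lambda(\m'))=0$. By Lemma \ref{lem:transfer} and Theorem \ref{thm:A}, the socle of $\Theta$ is $\chi_3\times Z(\m')=Z(\m_2)$, and it has multiplicity one. By (Z1) and (Z2), $Z(\m_0)$ is a quotient of $\Theta$ and has multiplicity one. Since $[\Theta]=(u+v)^2[\chi_3]$, the multiplicity of $Z(\m_1)$ is at least two.

Take for $\Pi$ the kernel of $\Theta\to Z(\m_0)$. It does not embed in $\Lambda(\m_2)$, so part (2) of Theorem \ref{thm:B} fails. By the proof of that part, $\Ext^1(Z(\m_1),\Lambda(\m_2))\ne0$.
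\end{proof}

Since $Z(\m_1)$ occurs in $\Lambda(\m_2)$, any partial order for which the RSK-standard modules are triangular has $\m_1<\m_2$. So the failure does not depend on the choice of the order.

\subsection{Higher extensions}
Let $\m=[0,2]+[1,1]$ and $\n=[0,1]+[1,2]$. These are saturated, $\n<\m$, and $\Lambda(\m)=Z([0,1])\times Z([1,2])$. Write $L_a=Z([a,a]+[a+1,a+1])$. By \cite{KL}, the Jacquet module of $Z(\n)$ of type $(2,2)$ has the direct summand $L_0\otimes L_1$. The representation $\chi_a\times\chi_{a+1}$ is a non-split extension of $L_a$ by $Z([a,a+1])$. Frobenius reciprocity and \eqref{eq:kun} now give
\[
\Ext^2(Z(\n),\Lambda(\m))\supseteq\Ext^1(L_0,Z([0,1]))\otimes\Ext^1(L_1,Z([1,2]))\ne0.
\]

\subsection{Open questions}
We have not determined which $\n<\m$ actually occur in $\Lambda(\m)$. Nor do we know for which non-saturated $\m$ the conclusion of Theorem \ref{thm:B} remains true.

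\end{document}
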